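\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}

\title{Flat Structures for CwN-expansive Surface Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the theorem of Hiraide and Lewowicz to cwN-expansive homeomorphisms of closed surfaces without wandering points.
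Every such homeomorphism is pseudo-Anosov with a totally disconnected singular set: off this set it is an affine map, with constant stretch factor $\lambda$, of a flat surface of finite area.
The topological entropy is $\log\lambda$, the area is the unique measure of maximal entropy and every topological conjugacy is affine.
An example on the sphere shows that the singular set can be infinite.
\end{abstract}

\section{Introduction}

In this paper we construct invariant \emph{transverse measures} for the stable and unstable \emph{dendritations} of a surface homeomorphism.
The hypotheses are purely topological, and the result is a flat geometry in which the homeomorphism is linear.

Our model is the theorem of Hiraide and Lewowicz \cite{Hi,L}, according to which every expansive homeomorphism of a closed surface is pseudo-Anosov.
Kato \cite{Ka93} introduced the weaker notion of \emph{cw-expansivity}, which asks that every non-trivial continuum has an iterate of a definite diameter.
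The problem of classifying cw-expansive surface homeomorphisms led Artigue \cite{Ar} to the following intermediate classes.
A continuum $A$ is \emph{$c$-stable} if $\diam(f^n(A))\leq c$ for all $n\geq 0$, and \emph{$c$-unstable} if this holds for all $n\leq 0$.
The homeomorphism $f$ is \emph{cwN-expansive} if, for some $c>0$, a $c$-stable and a $c$-unstable continuum never have more than $N$ common points.
It is \emph{cw$_F$-expansive} if these intersections are only required to be finite.
Artigue proved that on a surface cw1-expansivity is equivalent to expansivity, and that in the cw$_F$ case local stable and unstable continua are dendrites.
The classification was left open for every $N\geq 2$.

We consider an arbitrary $N$ and a cwN-expansive homeomorphism $f$ of a closed surface $S$ without wandering points.
This includes the transitive and the area-preserving ones.
Our main result, Theorem \ref{thmFlat}, gives a number $\lambda>1$, a compact totally disconnected invariant set $K$ and a flat structure of finite area on $S\setminus K$ in whose charts
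\[
 f(x,y)=(\pm\lambda x+a,\ \pm\lambda^{-1}y+b).
\]
All stable and unstable arcs have finite length, including those that pass through $K$.
In Theorem \ref{thmEntropy} we prove that the topological entropy is $\log\lambda$ and that the normalized area is mixing and is the only measure of maximal entropy.
In Theorem \ref{thmUnique} we show that the flat structure is unique up to rescaling the two axes.
Consequently, two such homeomorphisms are topologically conjugate if and only if they are affinely conjugate, see Corollary \ref{corConj}.

The set $K$ cannot be taken finite.
In \S \ref{secExample} we give an area-preserving cwN-expansive homeomorphism of the sphere with infinitely many 1-prongs.
Neither can wandering points be allowed: the $N$-expansive diffeomorphisms of \cite{APV,ArRob} have an attractor and a repeller, so they preserve no finite measure of full support.
Our arguments use the uniform bound $N$, and we do not settle the cw$_F$ case.

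Earlier extensions of the Hiraide--Lewowicz Theorem have hypotheses that lead back to classical pseudo-Anosov maps.
Artigue, Pacífico and Vieitez \cite{APV} proved that 2-expansive surface homeomorphisms without wandering points are expansive.
Recently Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS}, continuing \cite{ACS}, classified the cw$_F$-expansive surface homeomorphisms for which the local stable and unstable continua of any two nearby points intersect.
They are the Anosov automorphisms of the torus and the hyperelliptic quotients of hyperbolic affine toral maps.
In the opposite direction, de Carvalho and Hall \cite{dC,dCH} constructed \emph{generalized pseudo-Anosov maps}, with infinitely many singularities, and with Boyland \cite{BCH} the still more general \emph{measurable pseudo-Anosov maps}.
There the measures come from a one-dimensional map of constant slope that is given in advance.
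Our theorem derives a structure of this kind from a condition of expansivity.

With infinitely many singularities we have no finite Markov partition at our disposal, and without differentiability we have no Pesin theory.
What replaces them is a symmetry.
For an unstable arc $\gamma$ and a stable arc $\sigma$, the number of points of $f^n(\gamma)\cap\sigma$ can be estimated by cutting $f^n(\gamma)$ into small pieces, and also by cutting $f^{-n}(\sigma)$ into small pieces.
The bound $N$ makes both estimates correct up to a constant factor.
The first one does not depend on $\sigma$ and the second one does not depend on $\gamma$.
Hence all arcs grow at the same rate, and this rate is purely exponential, see Proposition \ref{propCount}.
The passage from such an estimate to measures on leaves is in the spirit of Margulis \cite{Ma}.

The paper is organized as follows.
In \S \ref{secCwN} we recall what we need from \cite{Ar}, give the example and show that the iterates of an unstable continuum spread over the whole surface.
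In \S \ref{secProduct} we obtain a local product structure off a totally disconnected set.
In \S \ref{secMeasured} we count intersections and construct the flat structure.
In \S \ref{secRigidity} we study entropy and conjugacies.

\section{CwN-expansivity}
\label{secCwN}

Let $S$ be a closed connected surface with a Riemannian distance and let $f\colon S\to S$ be a cwN-expansive homeomorphism.
Each statement about stable objects has an unstable version, obtained from $f^{-1}$, that will be used without comment.
Limits of continua are taken in the Hausdorff metric and arcs are non-trivial.

\subsection{Stable and unstable continua}

A continuum $A$ is \emph{stable} if $\diam(f^n(A))\to 0$ as $n\to+\infty$, and \emph{unstable} if this holds as $n\to-\infty$.
A \emph{dendrite} is a locally connected continuum without simple closed curves.

\begin{thm}[\cite{Ar,Ka93,Ka2}]
\label{thmKnown}
There are a cwN-expansivity constant $c$ and $\delta>0$ such that:
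\begin{enumerate}
\item every $c$-stable continuum is stable and every stable continuum of diameter at most $\delta$ is $c$-stable; also, given $\epsilon>0$, every stable continuum of sufficiently small diameter is $\epsilon$-stable,
\item every point lies in a stable continuum of diameter greater than $\delta$,
\item every stable continuum is a dendrite,
\item if $D$ is a closed disc with $\diam(D)\leq\delta$ then each $x\in D$ lies in a largest stable continuum $Q_D(x)\subset D$; these continua form an upper semicontinuous decomposition of $D$ whose quotient is a dendrite.
\end{enumerate}
\end{thm}

In \cite{Ar}, items 1 and 2 are Proposition 2.3.1 and Theorem 2.3.3, item 3 is given by Theorem 6.7.1 and Proposition 6.2.2, and item 4 by \S 5.1 and Proposition 6.1.2.

We fix $c$ and $\delta$. A set is \emph{small} if its diameter is at most $\delta$, and $Q_D(x)$ is the \emph{plaque} of $x$ in $D$.
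Thus, a small stable continuum and a small unstable continuum have at most $N$ common points.
We will often use that a continuum of diameter at least $r$ contains a continuum of diameter $r$ through each of its points.

\begin{lem}
\label{lemBasic}
The following statements hold:
\begin{enumerate}
\item a limit of small stable continua is stable, and no non-trivial continuum is both stable and unstable,
\item for all $r>0$ there is $n(r)$ such that $\diam(f^n(\gamma))>\delta$ whenever $n\geq n(r)$ and $\gamma$ is an unstable continuum with $\diam(\gamma)\geq r$,
\item given a stable continuum $A$ and $r>0$, some neighborhood of $A$ contains no unstable continuum of diameter at least $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Being $c$-stable is a closed condition.
A non-trivial continuum that is stable and unstable would contain a small one, with infinitely many points. This proves item 1.
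If item 2 fails then there are $n_j\to\infty$ and unstable continua $\gamma_j$ of diameter at least $r$ with $f^{n_j}(\gamma_j)$ small.
Then $\diam(f^i(\gamma_j))\leq c$ for all $i\leq n_j$, and a limit of the $\gamma_j$ contradicts item 1.
If item 3 fails then a sequence of unstable continua of diameter $\min(r,\delta)$ converges to a subset of $A$, which is again impossible.
\end{proof}

\subsection{An example with infinitely many 1-prongs}
\label{secExample}

The following map is built in the manner of the generalized pseudo-Anosov maps of \cite{dC,dCH}. It is not used in later sections.
On the five vertical strips $[\frac{i-1}5,\frac i5]\times[0,1]$ of the square $P=[0,1]^2$, from left to right, let $F(x,y)$ be
\[
 (5x,\tfrac{y+1}5),\quad (2-5x,\tfrac{1-y}5),\quad (5x-2,\tfrac{y+2}5),\quad (4-5x,\tfrac{5-y}5),\quad (5x-4,\tfrac{y+3}5).
\]
The images are the five horizontal strips.
The map $F$ has two values on the inner lines $x=i/5$, and $F^{-1}$ has two values on the inner lines $y=i/5$.
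To remove this ambiguity we make the following identifications in $\partial P$:
\begin{enumerate}
\item $(0,y)\sim(0,\frac35-y)$ for $y\in[0,\frac15]$ and $(0,y)\sim(0,\frac85-y)$ for $y\in[\frac35,1]$, with their iterates under $(0,y)\mapsto(0,\frac{y+1}5)$,
\item $(x,0)\sim(\frac25-x,0)$ for $x\in[0,\frac25]$ and $(x,1)\sim(x+\frac25,0)$ for $x\in[0,\frac15]$, with their iterates under the map $(x,0)\mapsto(\frac{2-x}5,1)$, $(x,1)\mapsto(\frac{4-x}5,0)$,
\item the images of all these pairs by $(x,y)\mapsto(1-x,1-y)$, and the limit pair $(\frac14,1)\sim(\frac34,0)$.
\end{enumerate}
They generate a closed equivalence relation.
Its classes have at most three points, except for the \emph{corner class} $\{(0,0),(0,\frac35),(0,1),(\frac25,0)\}$ and its symmetric image.
If we attach a round disc along $\partial P$, the convex hulls of the classes are disjoint and fill this disc.
By Moore's Theorem on decompositions of the sphere \cite{Mo25}, the quotient $P/\!\sim$ is a sphere.
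The two values of $F$, or of $F^{-1}$, at a point are equivalent, and both maps respect the identifications.
Thus $F$ induces a homeomorphism $g$ of the sphere. It preserves the area, so it has no wandering points.

\begin{prop}
The homeomorphism $g$ is cwN-expansive for $N=27$. It is not conjugate to a pseudo-Anosov map, even if 1-prongs are allowed.
\end{prop}

\begin{proof}
Take $c>0$ so small that the preimage in $P$ of a set of diameter at most $c$ lies within distance $1/10$ of a class.
Let $\gamma$ be a $c$-unstable continuum and let $\tilde\gamma\subset P$ be its preimage.
The set of heights of $\tilde\gamma$ is compact and nowhere dense.
Otherwise it contains an interval $(j5^{-n},(j+1)5^{-n})$, and then the preimage of $g^{-n}(\gamma)$ has points at all heights in $(0,1)$, against the choice of $c$.

The two vertical sides have disjoint images in the sphere.
Reducing $c$, and by symmetry, we can suppose that $\gamma$ misses the image of the right side.
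As $(0,0)\sim(0,1)$, horizontal projection induces a continuous map from $\gamma$ to the image $T$ of the left side.
Off a countable set, $T$ is locally an arc covered homeomorphically by two intervals of that side.
Since the heights are nowhere dense, the projection of $\gamma$ is a point.
Therefore $\tilde\gamma$ lies in at most three horizontal lines.

In the same way, the abscissas of a $c$-stable continuum $\sigma$ are nowhere dense.
The lines $y=1/4$ and $y=1/2$ have disjoint images, so we can suppose that $\sigma$ misses one of them.
Project the points below that line to the bottom side and those above it to the top side.
This is well defined and continuous on $\sigma$, and as before it is constant.
Hence the preimage of $\sigma$ lies in at most three vertical lines.

The images of a horizontal and a vertical line have at most three common points.
Indeed, a line that is not a side has only two points in $\partial P$, and the images of a horizontal and a vertical side can only meet at corner classes.
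This gives $\card(\gamma\cap\sigma)\leq 27$.

The point $(0,4/5)$ and its forward iterates are infinitely many one-point classes.
A $c$-unstable continuum through one of them is a horizontal segment ending there.
A pseudo-Anosov map has only finitely many such points.
\end{proof}

\subsection{Traps}

The next lemma is a variation on the capacitors of \cite[\S 2.4]{Ar}, which go back to \cite{L}.

\begin{df}
A \emph{trap} for a stable continuum $\sigma$ is a non-empty open set $U$ such that every unstable continuum of diameter greater than $\delta$ that meets $U$ also meets $\sigma$.
\end{df}

\begin{lem}
\label{lemTrap}
Every non-trivial stable continuum $\sigma$ has an iterate with a trap.
\end{lem}

\begin{proof}
The dendrite $\sigma$ contains arbitrarily many disjoint arcs.
By Lemma \ref{lemBasic}, for large $n$ the set $f^{-n}(\sigma)$ contains arbitrarily many disjoint arcs of diameter $\delta$.
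As the space of continua is compact, for each $j$ we can choose $j$ disjoint such arcs, in one iterate $\sigma_j$ of $\sigma$, so that all of them converge uniformly to a stable continuum $A$ as $j\to\infty$.

In a chart, take a round annulus $H$ centered at a point of $A$ whose outer disc has diameter less than $\delta$.
For large $j$ each of the $j$ arcs contains an arc crossing $H$, and these arcs cut $H$ into $j$ sectors.
Let $G_j$ be an open sector of least area.
It contains no disc of radius $\eta_j$, for some $\eta_j\to0$.
Let $H'$ be the open middle third of $H$, and take $0<r<\dist(H',\partial H)/2$.

Suppose that $G_j\cap H'$ is not a trap for $\sigma_j$.
Then some unstable continuum $\gamma_j$ of diameter $r$ meets $G_j\cap H'$ and misses $\sigma_j$.
It stays in $G_j$, at distance at least $r$ from $\partial H$.
Once $\eta_j<r$, each point of $\gamma_j$ is within $\eta_j$ of one of the $j$ arcs.
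For large $j$ this contradicts item 3 of Lemma \ref{lemBasic}.
\end{proof}

\subsection{Homeomorphisms without wandering points}

From here on we assume that $f$ has no wandering points.
Then the points that are recurrent in both directions form a residual set.
They are also recurrent for $f^m$, $m\geq1$.
Thus $f^m$ satisfies the same hypotheses as $f$, and it has the same stable and unstable continua.

\begin{prop}
\label{propProper}
Every closed invariant set different from $S$ is totally disconnected.
\end{prop}

\begin{proof}
Let $Y$ be closed, invariant and not totally disconnected.
We first show that it has interior points.
A cw-expansive homeomorphism of a compact space of positive dimension has a non-trivial stable or unstable continuum \cite[\S 2]{Ka93}.
Applying this to $f|_Y$ and using Lemma \ref{lemTrap}, we can suppose that $Y$ contains a stable continuum with a trap $U$.
Each $x\in U$ lies in an unstable continuum that meets $Y$, so $\dist(f^{-n}(x),Y)\to0$.
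If $x$ is recurrent then $x\in Y$. Therefore $U\subset Y$.

If $Y\neq S$ then $\partial Y$ separates $S$, so it is not totally disconnected.
But $\partial Y$ is closed, invariant and has empty interior, which contradicts the previous paragraph.
\end{proof}

In particular, non-empty invariant open sets are dense.
Hence a generic point has a dense orbit and, being recurrent, a dense forward orbit.

\begin{prop}
\label{propSpread}
Given $r>0$ and a non-empty open set $U$ there is $k$ such that $f^n(\gamma)\cap U\neq\emptyset$ for all $n\geq k$ and every unstable continuum $\gamma$ with $\diam(\gamma)\geq r$.
In particular, $f$ is topologically mixing.
\end{prop}

\begin{proof}
We can assume that $\diam(\gamma)=r\leq\delta$, so that $\gamma$ varies in a compact family.
By Lemma \ref{lemTrap} there is a stable continuum $\sigma$, with a trap $U_0$, containing a point whose forward orbit is dense.
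Take $m,j\geq1$ with $f^m(\sigma)\subset U_0$ and $f^j(\sigma)\subset U$.
If $n\geq n(r)$ and $f^n(\gamma)$ meets $U_0$ then it meets $\sigma$.
Consequently $f^{n+m}(\gamma)$ meets $U_0$ and $f^{n+j}(\gamma)$ meets $U$.

It remains to find one such $n$ in each residue class modulo $m$, with a bound independent of $\gamma$.
For a fixed $i$, the set $\bigcap_{l}\overline{\bigcup_{q\geq l}f^{i+qm}(\gamma)}$ is closed and $f^m$-invariant, and it contains a continuum of diameter at least $\delta$.
By Proposition \ref{propProper}, applied to $f^m$, it is $S$. This gives $n$.
The condition $f^n(\gamma)\cap U_0\neq\emptyset$ is open in $\gamma$, and the bound follows by compactness.
\end{proof}

\section{Local product structure}
\label{secProduct}

In this section we find an open set where stable and unstable continua form a product.
The obstacle is that, in a decomposition of a disc into dendrites, a generic plaque may fail to separate the disc, see the examples in \cite[\S 6.2]{Ar}.
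We exclude this by showing that end points of leaves are not dense.

\subsection{Simple leaves}

The \emph{stable leaf} of $x$ is the union of the stable continua that contain $x$.
The leaves partition $S$.
Each one is a countable union of iterates of plaques, hence a meagre set.
We call a leaf \emph{simple} if it contains no stable triod.
In a simple leaf every non-trivial stable continuum is an arc.
A family of disjoint triods in a surface is countable \cite{Mo28}, so the simple leaves cover a residual set.

\begin{df}
A point is an \emph{end} if its stable leaf is simple and it is not an interior point of a stable arc.
The set of ends is denoted by $E$.
\end{df}

Let $\alpha$ be a stable arc of diameter less than $\delta$ in a simple leaf.
It can be prolonged beyond each extreme point that is not an end, and by Theorem \ref{thmKnown} at most one of its extreme points is an end.
Straighten a prolongation of $\alpha$ with the Schoenflies Theorem.
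In any neighborhood of $\alpha$ we obtain a small disc $D$, with coordinates $(t,y)\in[-1,1]^2$, in which $\alpha$ is a plaque and
\[
 \alpha=[-1,1]\times\{0\}\qquad\text{or}\qquad\alpha=[0,1]\times\{0\}\ \text{ with }(0,0)\in E.
\]
We say that $D$ is \emph{adapted} to $\alpha$.
By upper semicontinuity, if stable continua in $D$ contain points converging to a point of $\alpha$, then all their limits are contained in $\alpha$.

\begin{lem}
\label{lemThin}
Let $D$ be adapted to $\alpha$ and suppose that $[a,b]\times\{0\}\subset\alpha$, $a<b$.
There is $\eta>0$ such that no stable continuum in $D$ contains $2N+1$ disjoint arcs that go from $\{t\leq a\}$ to $\{t\geq b\}$ inside the strip $\{|y|<\eta\}$.
\end{lem}

\begin{proof}
Suppose that there are such arcs for some $\eta<1/4$.
Shorten them so that they are cross-cuts of $[a,b]\times[-1,1]$. Then they are ordered from bottom to top.
Take a point $z$ with abscissa $(a+b)/2$ on the middle one.
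There is an unstable continuum $\gamma$ through $z$ that is contained in $[\frac{3a+b}4,\frac{a+3b}4]\times[-\frac12,\frac12]$ and meets the boundary of this set.
Its diameter has a positive lower bound independent of $\eta$.
If $\eta$ is small enough then $\gamma$ leaves the strip, by item 3 of Lemma \ref{lemBasic}.
So it meets the middle arc and the $N$ arcs on one side of it, contradicting cwN-expansivity.
\end{proof}

\subsection{Ends of leaves}

A stable arc that passes close to an end has to turn around it.
If ends were dense these turns could be nested, each one doubling the number of strands of a small stable arc.
We say that a stable arc is \emph{approximable} if it is a limit of stable arcs having an extreme point in $E$.
This property is invariant under $f$ and $f^{-1}$.

\begin{lem}
\label{lemApprox}
If $E$ is dense then there is a stable arc $J$ all of whose subarcs are approximable.
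\end{lem}

\begin{proof}
Take a disc $D$ adapted to an arc $\alpha=[-1,1]\times\{0\}$, and identify $\alpha$ with $[-1,1]$.
Fix $w\in[-1/2,1/2]$ and $x_j\in E$ with $x_j\to w$.
Each $x_j$ is the initial point of a stable arc that is not contained in $D$.
For $m\geq3$ let $\tau_{j,m}$ be its initial part, up to the first point where $|t-w|=1/m$.
By upper semicontinuity, for large $j$ this point is reached before $\partial D$.
After taking a diagonal subsequence, $\tau_{j,m}$ converges to an interval $L_m\subset[w-1/m,w+1/m]$ containing $w$ and one of the points $w\pm1/m$.

Let us show that $w$ is an extreme point of some $L_m$.
If not, we can choose $m_0<m_1<\dots<m_{2N+1}$ with
\[
 [w-2/m_{i+1},\,w+2/m_{i+1}]\subset L_{m_i},\qquad i=0,\dots,2N.
\]
For large $j$ the connected set $\tau_{j,m_i}\setminus\tau_{j,m_{i+1}}$ has points with $t<w-1/m_{i+1}$ and points with $t>w+1/m_{i+1}$.
These $2N+1$ sets are disjoint and lie in the stable arc $\tau_{j,m_0}$.
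This contradicts Lemma \ref{lemThin} for the interval of radius $1/m_{2N+1}$ around $w$.

Let $W_m^\pm$ be the set of $w\in[-1/2,1/2]$ such that the segment from $w$ to $w\pm1/m$ is a limit of stable arcs whose initial points belong to $E$ and converge to $w$.
These sets are closed and, as we have shown, they cover $[-1/2,1/2]$.
By Baire's Theorem one of them, say $W_m^+$, contains a closed interval $J$ of length less than $1/m$.
Given $w<w'$ in $J$, stop the arcs corresponding to $w$ at their first point with $t=w'$.
They converge to $[w,w']$.
\end{proof}

\begin{prop}
\label{propEnds}
The set $E$ is nowhere dense.
\end{prop}

\begin{proof}
Since $E$ is invariant, by Proposition \ref{propProper} it is enough to show that it is not dense.
Suppose that it is dense and take $J$ from Lemma \ref{lemApprox}.
Fix a disc $D_0$ adapted to an arc $[0,1]\times\{0\}$ with $(0,0)\in E$.
Let $\eta$ be given by Lemma \ref{lemThin} for $[1/3,2/3]$, and put $\Sigma=(-1,1)\times(-\eta,\eta)\subset D_0$.
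A \emph{pass} is an arc in $\Sigma$ from $\{t<1/3\}$ to $\{t>2/3\}$.
If an arc $\tau\subset\Sigma$ contains $p$ disjoint passes then so does every arc $\tau'$ close enough to $\tau$.
To see this, straighten $\tau$: then $\tau'$ has disjoint subarcs close to any given finite family of disjoint subarcs of $\tau$.

Suppose that a stable arc $\tau\subset\Sigma$ has an extreme point $x\in E$ and contains $p$ disjoint passes.
We will find another such arc with $2p$ disjoint passes.
Take a disc $D\subset\Sigma$ adapted to $\tau$, and divide $J$ into three consecutive arcs $J_-,J_0,J_+$.
By Proposition \ref{propSpread} there are $y_n\in f^{-n}(J_0)$ with $y_n\to x$.
For large $n$ the arcs $f^{-n}(J_\pm)$ are not small, so they are not contained in $D$.
Follow $f^{-n}(J)$ from $y_n$ in both directions until it first reaches $\partial D$.
This defines an arc $\beta_n\subset D$, divided by $y_n$ into two halves.

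Any limit of either half is a subcontinuum of $\tau$ that contains $x$ and meets $\partial D$, so it is $\tau$.
Thus, for large $n$ each half contains $p$ disjoint passes.
Shortening them to avoid $y_n$, we have $2p$ disjoint passes in $\beta_n$.
Since $\beta_n$ is approximable, there is a stable arc in $\Sigma$ with an extreme point in $E$ and $2p$ disjoint passes.

Starting with $[0,3/4]\times\{0\}$ and repeating this step we get more than $2N$ disjoint passes, against the choice of $\eta$.
\end{proof}

\subsection{Boxes}

\begin{df}
A \emph{box} is an open set $B\subset S$ with a homeomorphism onto a product of two open intervals, under which the non-trivial stable continua contained in $B$ are exactly the vertical segments, and the unstable ones are exactly the horizontal segments.
The \emph{singular set} $K$ consists of the points that lie in no box.
\end{df}

We need a result on maps of bounded multiplicity. It is contained in \cite[Theorem 3.4]{BK}.

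\begin{thm}
\label{thmBK}
If $V\subset\R^2$ is open and non-empty, and $\Phi\colon V\to\R^2$ is continuous and at most $N$-to-one, then $\Phi$ maps some non-empty open subset of $V$ homeomorphically onto an open set.
\end{thm}

\begin{prop}
\label{propBox}
The singular set is compact, invariant and totally disconnected.
\end{prop}

\begin{proof}
It is closed and invariant by definition, so by Proposition \ref{propProper} we only have to find one box.
Fix a countable family of small closed discs whose interiors form a basis, and a countable dense set in the boundary of each one.
For such a disc $D$ and two such points $p,p'\in\partial D$, let $X(D,p,p')\subset D$ be the preimage of the arc, possibly trivial, that joins $Q_D(p)$ to $Q_D(p')$ in the quotient dendrite.
It is a continuum containing $p$ and $p'$, and it is a union of plaques.

Suppose that $x$ is an interior point of a stable arc.
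Choose $D$ with $x$ in its interior and the extreme points of the arc outside.
Then $Q_D(x)$ contains a cross-cut of $D$.
If $p$ and $p'$ are on different sides of it then $X(D,p,p')$ meets $Q_D(x)$, and hence it contains $x$.
By Proposition \ref{propEnds}, the countably many closed sets $X(D,p,p')$ cover a residual set.
Thus every non-empty open set contains a non-empty open subset $V$ of one of them.
On $V$, the quotient map gives a continuous real function $u$ whose level sets are the intersections of $V$ with the stable plaques of a small disc.

Repeating the argument inside $V$, and reducing $V$, we get a function $v$ with the same property for unstable plaques.
The map $\Phi=(u,v)$ is at most $N$-to-one.
By Theorem \ref{thmBK} it maps an open set $B$ homeomorphically onto a product of open intervals.
The vertical segments of $B$ lie in stable plaques, so they are stable.
Conversely, $u$ is constant on every stable continuum in $B$.
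The same holds for $v$, and $B$ is a box.
\end{proof}

A \emph{rectangle} is a small set that is a product of two closed intervals in a box.
Its maximal vertical and horizontal segments are its \emph{fibers}.

\begin{rmk}
\label{rmkFibers}
Inside a box a stable arc can only run vertically.
Therefore it meets a rectangle in finitely many vertical fibers and at most two other vertical segments, possibly trivial, each containing an extreme point of the arc.
\end{rmk}

\begin{cor}
\label{corCross}
For every rectangle $R$ there is $k(R)$ such that $f^n(\gamma)$ contains a horizontal fiber of $R$ whenever $n\geq k(R)$ and $\gamma$ is an unstable arc with $\diam(\gamma)\geq\delta$.
Consequently, there is $k$ such that $f^n(\gamma)\cap\sigma\neq\emptyset$ for all $n\geq k$, every such $\gamma$ and every stable arc $\sigma$ with $\diam(\sigma)\geq\delta$.
\end{cor}

\begin{proof}
Divide $\gamma$ into three consecutive arcs of diameter at least $\delta/3$.
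For $n$ large, independently of $\gamma$, the image of the middle one meets $R$ by Proposition \ref{propSpread}, and the images of the other two are not contained in $R$ by Lemma \ref{lemBasic}.
By Remark \ref{rmkFibers}, $f^n(\gamma)$ contains a horizontal fiber.
Likewise, a fixed backward iterate of $\sigma$ contains a vertical fiber, and the two fibers intersect.
\end{proof}

\section{Measured dendritations}
\label{secMeasured}

We now measure an unstable arc by counting the intersections of its iterates with a fixed stable arc.
These lengths are then used as coordinates in the boxes.

\subsection{Intersection numbers}

For an unstable arc $\gamma$ and a stable arc $\sigma$ define
\[
 I_n(\gamma,\sigma)=\card(f^n(\gamma)\cap\sigma)=\card(\gamma\cap f^{-n}(\sigma)).
\]
The next result is the central estimate of the paper.
Its last step, the use of sub- and supermultiplicativity, is as in Bowen's count of orbits \cite{Bo}.

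\begin{prop}
\label{propCount}
There are $\lambda>1$, $C>1$ and $n_0$ such that:
\begin{enumerate}
\item $I_n(\gamma,\sigma)\leq C\lambda^n$ if $n\geq0$ and both arcs are small,
\item $I_n(\gamma,\sigma)\geq C^{-1}\lambda^n$ if $n\geq n_0$ and both arcs have diameter at least $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a_n$ be the supremum of $I_n$ over the pairs of small arcs, and $b_n$ its infimum over the pairs of arcs of diameter exactly $\delta$.
Then $b_n\leq a_n$, $a_0\leq N$ and, with $k$ from Corollary \ref{corCross}, $b_n\geq1$ for $n\geq k$.

For an arc $\Gamma$, let $\ell(\Gamma)$ be the largest number of subarcs of diameter $\delta$ with disjoint interiors.
It is finite, and $\Gamma$ is a union of at most $\ell(\Gamma)+1$ small arcs.
Cutting $f^n(\gamma)$ in these two ways we obtain, for $n,m\geq0$,
\begin{align}
 I_{n+m}(\gamma,\sigma)&\leq\big(\ell(f^n(\gamma))+1\big)\,a_m &&\text{if }\sigma\text{ is small},\label{ecuUp}\\
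 I_{n+m}(\gamma,\sigma)&\geq\tfrac12\,\ell(f^n(\gamma))\,b_m &&\text{if }\diam(\sigma)=\delta.\label{ecuLow}
\end{align}
The factor $1/2$ accounts for common extreme points.
The same inequalities hold with $\ell(f^{-n}(\sigma))$ in place of $\ell(f^n(\gamma))$ when the conditions are imposed on $\gamma$.
By (\ref{ecuUp}) with $m=0$, every $I_n(\gamma,\sigma)$ is finite.

Let $\gamma,\sigma$ be small and let $\gamma',\sigma'$ have diameter $\delta$.
We replace one arc at a time, using (\ref{ecuUp}) with $m=0$ and (\ref{ecuLow}) with $m=k$:
\begin{align*}
 I_n(\gamma,\sigma)&\leq N\big(\ell(f^n(\gamma))+1\big)\leq N\big(2I_{n+k}(\gamma,\sigma')+1\big),\\
 I_{n+k}(\gamma,\sigma')&\leq N\big(\ell(f^{-n-k}(\sigma'))+1\big)\leq N\big(2I_{n+2k}(\gamma',\sigma')+1\big).
\end{align*}
Since $I_{n+2k}(\gamma',\sigma')\geq1$, this gives
\begin{equation}
\label{ecuDual}
 a_n\leq 7N^2\,b_{n+2k}<\infty.
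\end{equation}

In what follows $C_1,C_2,C_3$ do not depend on $n$ and $m$.
By (\ref{ecuLow}), $\ell(f^n(\gamma))\leq2a_{n+k}$ for every small $\gamma$.
Then (\ref{ecuUp}) gives $a_{n+m}\leq3a_{n+k}a_m$.
The case $n=k$ is $a_{m+k}\leq3a_{2k}a_m$, and therefore
\begin{equation}
\label{ecuSub}
 a_{n+m}\leq C_1a_na_m.
\end{equation}
Together with (\ref{ecuDual}), this implies that $a_n\leq C_2b_n$ for $n\geq2k$.

Let $\ell_n$ be the maximum of $\ell(f^n(\gamma))$ over the small unstable arcs.
Dividing an arc into many subarcs and applying Lemma \ref{lemBasic} we see that $\ell_n\to\infty$.
So $a_n\to\infty$, and $a_n\leq N(\ell_n+1)\leq2N\ell_n$ for large $n$.
By (\ref{ecuLow}), for all large $n$ and $m$,
\begin{equation}
\label{ecuSuper}
 a_{n+m}\geq\tfrac12\ell_nb_m\geq C_3^{-1}a_na_m.
\end{equation}
By (\ref{ecuSub}) the limit $\lambda=\lim a_n^{1/n}$ exists and $C_1a_n\geq\lambda^n$.
Iterating (\ref{ecuSuper}) we get $a_n\leq C_3\lambda^n$ for large $n$.
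As $a_n\to\infty$ we have $\lambda>1$, and the result follows from $b_n\geq a_n/C_2$.
\end{proof}

\subsection{Lengths}

Fix an unstable arc $\gamma_0$ and a stable arc $\sigma_0$ of diameter $\delta$.
Let $\Lim$ be a Banach limit, that is, a positive shift-invariant linear functional on bounded sequences that extends the limit.
For unstable arcs $\gamma$ and stable arcs $\sigma$ define
\[
 m^u(\gamma)=\Lim_{n}\lambda^{-n}I_n(\gamma,\sigma_0),\qquad
 m^s(\sigma)=\Lim_{n}\lambda^{-n}I_n(\gamma_0,\sigma).
\]
The sequences are bounded because every arc is a finite union of small arcs.

\begin{prop}
\label{propLength}
The function $m^u$ has the following properties:
\begin{enumerate}
\item it is additive under subdivision of arcs and $m^u(f(\gamma))=\lambda m^u(\gamma)$,
\item for any sequence of unstable arcs, $m^u(\gamma_j)\to0$ if and only if $\diam(\gamma_j)\to0$,
\item it has the same value on all the horizontal fibers of a rectangle.
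\end{enumerate}
The same holds for $m^s$, with $\lambda^{-1}$ and vertical fibers.
\end{prop}

\begin{proof}
Subdividing an arc at one point changes the sum of the intersection numbers by at most one, and $I_n(f(\gamma),\sigma_0)=I_{n+1}(\gamma,\sigma_0)$. This gives item 1.

By Proposition \ref{propCount}, $m^u\leq C$ on small arcs and $m^u\geq C^{-1}$ on arcs of diameter at least $\delta$.
Hence, $\diam(\gamma)\geq r$ implies that $m^u(\gamma)\geq C^{-1}\lambda^{-n(r)}$.
On the other hand, given $n$, if $\diam(\gamma)$ is small enough then $f^n(\gamma)$ is small and $m^u(\gamma)\leq C\lambda^{-n}$. This proves item 2.

By Remark \ref{rmkFibers}, the numbers of points in which the arc $f^{-n}(\sigma_0)$ meets two horizontal fibers differ by at most two. As $\lambda>1$, item 3 follows.
\end{proof}

Thus every unstable arc can be parametrized by its $m^u$-length, and $m^u$ defines a Borel measure on it.

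\begin{lem}
\label{lemPorous}
For every rectangle $R$ there is $d<1$ with the following property.
Given an unstable arc $\gamma$ there is $C_\gamma$ such that, for all $\rho\in(0,1)$, the set
\[
 Z=\{z\in\gamma: f^n(z)\notin R\text{ for all }n\geq0\}
\]
is covered by at most $C_\gamma\rho^{-d}$ subarcs of $m^u$-length at most $\rho$.
In particular $m^u(Z)=0$.
\end{lem}

\begin{proof}
By Proposition \ref{propLength}, Lemma \ref{lemBasic} and Corollary \ref{corCross} there is $l\geq0$ such that the $l$-th iterate of any unstable arc of length at least 1 contains a horizontal fiber of $R$.
Let $w$ be the length of these fibers.
Given a subarc of $\gamma$ of length $s\leq1$, take $j\geq0$ with $1\leq\lambda^js<\lambda$.
The subarc contains an arc of length $w\lambda^{-j-l}\geq w\lambda^{-l-1}s$ that is disjoint from $Z$.
Fix an integer $q>2+2\lambda^{l+1}/w$.
If the subarc is divided into $q$ equal parts then at most $q-1$ of them meet $Z$.
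Iterating this division we obtain the result with $d=\log(q-1)/\log q$.
\end{proof}

\subsection{The flat structure}

\begin{df}
A \emph{flat structure} for $f$, with \emph{stretch factor} $\lambda>1$, is an atlas of $S\setminus K$ by boxes such that:
\begin{enumerate}
\item the changes of coordinates are locally of the form $(\pm x+a,\pm y+b)$,
\item in these coordinates $f$ is locally of the form $(\pm\lambda x+a,\pm\lambda^{-1}y+b)$,
\item the total area, measured with $dx\,dy$, is finite.
\end{enumerate}
The \emph{length} of a stable or unstable arc $\alpha$ is the Euclidean length of $\alpha\setminus K$.
\end{df}

\begin{thm}
\label{thmFlat}
Let $f$ be a cwN-expansive homeomorphism of a closed connected surface, without wandering points.
Then its singular set $K$ is compact, invariant and totally disconnected, and $f$ has a flat structure.
Every stable or unstable arc has finite and positive length.
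The lengths of a sequence of such arcs tend to zero if and only if their diameters do.
\end{thm}

\begin{proof}
The statement about $K$ is Proposition \ref{propBox}.
In the interior of a rectangle let $x$ be the $m^u$-length of the horizontal segment from a point to the left side, and let $y$ be the $m^s$-length of the vertical segment to the bottom side.
By Proposition \ref{propLength}, $x$ and $y$ are continuous, strictly increasing functions of the first and the second original coordinate, respectively.
So they define a box.
The changes of coordinates locally preserve horizontal segments, vertical segments and their lengths, while $f$ multiplies these lengths by $\lambda$ and $\lambda^{-1}$.
This gives conditions 1 and 2.

To bound the area, take disjoint rectangles $R_1,\dots,R_p$, and let $\gamma_i$ and $\sigma_i$ be a horizontal and a vertical fiber of $R_i$.
By Remark \ref{rmkFibers}, $f^n(\gamma_0)$ contains at least $I_n(\gamma_0,\sigma_i)-2$ horizontal fibers of $R_i$, and $f^{-m}(\sigma_0)$ contains at least $I_m(\gamma_i,\sigma_0)-2$ vertical ones.
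Hence, for all large $n$ and $m$,
\[
 \sum_{i=1}^p\big(I_n(\gamma_0,\sigma_i)-2\big)\big(I_m(\gamma_i,\sigma_0)-2\big)\leq I_{n+m}(\gamma_0,\sigma_0)\leq C\lambda^{n+m}.
\]
Divide by $\lambda^{n+m}$ and apply $\Lim$, first in $n$ and then in $m$.
We obtain $\sum_i m^s(\sigma_i)m^u(\gamma_i)\leq C$.
By Vitali's Covering Theorem, countably many disjoint rectangles cover almost all of $S\setminus K$. So the total area is at most $C$.

The orbit of a point of $K$ never enters a rectangle.
By Lemma \ref{lemPorous}, $m^u(\gamma\cap K)=0$ for every unstable arc $\gamma$.
Thus the length of $\gamma$ is $m^u(\gamma)$, and the last two statements follow from Proposition \ref{propLength}.
\end{proof}

\begin{rmk}
If the forward orbit of $x$ is dense then its stable leaf misses $K$, because a point of a leaf that meets $K$ has its $\omega$-limit set in $K$.
So generic leaves are lines.
In our setting this excludes the other possibility left open in \cite[\S 6.2]{Ar}, that generic leaves are half-lines.
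\end{rmk}

\begin{prob}
The uniform bound $N$ is essential in (\ref{ecuDual}).
Which cw$_F$-expansive surface homeomorphisms without wandering points have a flat structure?
\end{prob}

\begin{prob}
Does the conformal structure of $S\setminus K$ always extend to $S$ in such a way that $f$ is quasiconformal?
For the maps of \cite{dCH} the answer is affirmative.
\end{prob}

\section{Entropy and rigidity}
\label{secRigidity}

Let $\mu$ be the area of the flat structure of Theorem \ref{thmFlat}, normalized and extended by $\mu(K)=0$.
It is an invariant probability measure.
In this section we show that $\lambda$, $\mu$ and, up to scale, the flat structure do not depend on the choices made.

\subsection{Proper invariant sets}

\begin{lem}
\label{lemEntropy}
It holds that $h_{top}(f)\leq\log\lambda$.
If $Y\neq S$ is closed and invariant then $\mu(Y)=0$ and $h_{top}(f|_Y)<\log\lambda$.
\end{lem}

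\begin{proof}
Fix $\epsilon>0$.
By Theorem \ref{thmKnown} there is $r>0$ such that every point lies in an $\epsilon$-stable dendrite of diameter $r$.
By Lemma \ref{lemBasic} and Corollary \ref{corCross}, the arc $\gamma=f^{k+n(r)}(\gamma_0)$ meets all these dendrites.
So for each $x\in S$ there is $z\in\gamma$ with $\dist(f^j(x),f^j(z))\leq\epsilon$ for all $j\geq0$.
Take $\rho\in(0,1)$ such that unstable arcs of length at most $\rho$ have diameter at most $\epsilon$.
Dividing $\gamma$ into arcs of length at most $\rho\lambda^{-n}$ we obtain an $(n,2\epsilon)$-spanning set with $O(\lambda^n)$ points.
This proves the first statement.

Take a rectangle $R$ disjoint from $Y$ and let $d<1$ be given by Lemma \ref{lemPorous}.
This lemma and Fubini's Theorem give $\mu(Y)=0$.
If $\epsilon<\dist(R,Y)$ and $x\in Y$ then the point $z$ above belongs to the set $Z$ of the lemma.
So $O(\lambda^{dn})$ points are enough to span $Y$, and $h_{top}(f|_Y)\leq d\log\lambda$.
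\end{proof}

\subsection{A Markov rectangle}

We use the familiar device of a rectangle bounded by leaves of a periodic orbit, see for example \cite{CLP}.

\begin{lem}
\label{lemMarkov}
There is a rectangle $R$, with interior $B$, whose first return map $T$ to $B$ has the following form.
Its domain is a countable disjoint union of open vertical strips $B_i$ of full height.
On $B_i$ the return time is a constant $\tau_i$, and $T$ maps $B_i$ affinely onto an open horizontal strip of full width.
\end{lem}

\begin{proof}
Let $R_0=[-\rho,\rho]^2$ be a rectangle centered at a recurrent point $x$.
Take $q$ with $\lambda^{-q}<1/4$ and $f^q(x)\in[-\rho/2,\rho/2]^2$.
The preimage by $f^q$ of the horizontal fiber through $f^q(x)$ is a short horizontal segment through $x$.
The vertical strip over this segment is mapped affinely by $f^q$ onto a horizontal strip of $R_0$.
Hence $f^q$ has a fixed point $p$ in the interior of $R_0$.

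Let $\sigma$ be a vertical segment centered at $p$ and put $A^s=\bigcup_{i=0}^{q-1}f^{i-n}(\sigma)$, so that $f(A^s)\subset A^s$.
By Remark \ref{rmkFibers}, $A^s\cap R_0$ consists of finitely many vertical fibers and at most $2q$ other vertical segments.
By Proposition \ref{propSpread} the number of fibers tends to infinity with $n$.
So for large $n$ there are two of them with no point of $A^s$ strictly between them.
In the same way we find $A^u$, with $f^{-1}(A^u)\subset A^u$, and two horizontal fibers.
These four fibers bound $R$.
The forward iterates of its vertical sides and the backward iterates of its horizontal sides miss $B$.

Suppose that $z$ and $f^j(z)$ are in $B$, with $j\geq1$.
The image by $f^j$ of the vertical fiber of $B$ through $z$ does not meet the horizontal sides, so it is contained in the vertical fiber through $f^j(z)$.
Symmetrically, the preimage of the horizontal fiber of $B$ through $f^j(z)$ is contained in the horizontal fiber through $z$.
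Therefore, $B\cap f^{-j}(B)$ is a disjoint union of open vertical strips, each mapped affinely by $f^j$ onto a horizontal strip.
If one point of such a strip is in $B$ at a time $i$, $0<i<j$, then the same two inclusions show that the whole strip is.
This proves the lemma.
\end{proof}

The ratio of the width of $B_i$ to that of $B$ is $\lambda^{-\tau_i}$, and so is the ratio of the heights of $T(B_i)$ and $B$.
Since the total area is finite, Poincaré's Recurrence Theorem gives
\begin{equation}
\label{ecuSum}
 \sum_i\lambda^{-\tau_i}=1.
\end{equation}
A point whose $T$-orbit is defined for all times is determined by its itinerary through the strips.
For the normalized area of $B$, the symbols of the itinerary are independent and have probabilities $\lambda^{-\tau_i}$.

\begin{thm}
\label{thmEntropy}
The topological entropy of $f$ is $\log\lambda$.
The measure $\mu$ is mixing and it is the unique measure of maximal entropy.
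\end{thm}

\begin{proof}
The set $Y=S\setminus\bigcup_{n\in\Z}f^n(B)$ is closed, invariant and different from $S$, so $\mu(Y)=0$.
Thus $(f,\mu)$ is the tower of heights $\tau_i$ over a Bernoulli shift, which is an irreducible stationary Markov chain with countably many states.
As $f$ is topologically mixing, every large integer is a sum of return times.
Hence the chain is aperiodic and $\mu$ is mixing.

Let $\nu$ be an ergodic probability measure.
If $\nu(B)=0$ then $\nu(Y)=1$, and $h_\nu(f)<\log\lambda$ by Lemma \ref{lemEntropy}.
Otherwise let $\nu_B$ be its normalized restriction to $B$ and $p_i=\nu_B(B_i)$.
Kac's formula gives $\sum_ip_i\tau_i=1/\nu(B)$.
By Abramov's formula, the fact that the strips generate, and Jensen's inequality with (\ref{ecuSum}),
\[
 \frac{h_\nu(f)}{\nu(B)}=h_{\nu_B}(T)\leq-\sum_ip_i\log p_i\leq\sum_ip_i\tau_i\log\lambda=\frac{\log\lambda}{\nu(B)}.
\]
The first inequality is an equality if and only if the symbols are independent, and the second one if and only if $p_i=\lambda^{-\tau_i}$ for all $i$.
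So $h_\nu(f)\leq\log\lambda$, with equality exactly when $\nu_B$ is the normalized area, that is, when $\nu=\mu$.
The result follows by ergodic decomposition and the variational principle.
\end{proof}

\subsection{Conjugacies}

\begin{thm}
\label{thmUnique}
Any two flat structures for $f$ have the same stretch factor, and they differ by multiplying all horizontal lengths by one constant and all vertical lengths by another.
\end{thm}

\begin{proof}
Consider a second flat structure, with stretch factor $\lambda'$.
Horizontal and vertical segments are defined by the dynamics, so $R$ is also a Euclidean rectangle in this structure, with the same strips $B_i$ and return times $\tau_i$.
The argument that gave (\ref{ecuSum}) shows that $\sum_i(\lambda')^{-\tau_i}=1$. Hence $\lambda'=\lambda$.

The points of $B$ whose first $n$ symbols are prescribed form a vertical strip, and its relative width is the same in both structures.
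For each $n$ these strips fill $B$ up to zero area in both structures, and their widths tend uniformly to zero as $n\to\infty$.
Therefore the horizontal lengths in $B$ are proportional, and the same argument with $T^{-1}$ applies to vertical lengths.
By iteration this holds, with the same constants, in the open set $\bigcup_{n\in\Z}f^n(B)$.

The complement of this set is totally disconnected by Proposition \ref{propProper}, so the set meets every fiber of every rectangle.
In a rectangle, horizontal lengths do not depend on the height and vertical lengths do not depend on the abscissa.
Thus the proportionality holds in every rectangle.
\end{proof}

\begin{cor}
\label{corConj}
For $i=1,2$ let $f_i\colon S_i\to S_i$ be a cwN$_i$-expansive homeomorphism of a closed connected surface, without wandering points and with singular set $K_i$.
The topological conjugacies from $f_1$ to $f_2$ are exactly the continuous extensions of the conjugacies $S_1\setminus K_1\to S_2\setminus K_2$ that are affine, with diagonal linear part, in the flat structures.
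\end{cor}

\begin{proof}
A topological conjugacy preserves stable and unstable continua, hence boxes and singular sets.
It pulls back the flat structure of $f_2$ to a flat structure for $f_1$, and Theorem \ref{thmUnique} applies.
Conversely, as $K_i$ is compact and totally disconnected, $S_i$ is the Freudenthal compactification of the open surface $S_i\setminus K_i$.
So every homeomorphism between these open surfaces extends to the closed ones.
\end{proof}

\begin{prob}
By Corollary \ref{corConj}, the flat surface $S\setminus K$ with its affine automorphism is a complete invariant.
Which flat surfaces, and which stretch factors, occur?
\end{prob}

\end{document}
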